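\documentclass[10pt]{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\PHom}{\operatorname{\mathsf{PHom}}}
\newcommand{\Coker}{\operatorname{\mathsf{Coker}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\sP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
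\newcommand{\Q}{\mathbb Q}
\newcommand{\hy}{\hat y}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Newton polytopes of theta functions and $\tau$-regular components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a polynomial theta function of a skew-symmetrizable cluster algebra is determined, up to initial cluster variables, by the Newton polytope of its $F$-polynomial. We also prove that a $\tau$-regular component of a finite dimensional algebra is determined by its generic Newton polytope. In both cases $n$ integers read off from a flag of coordinate faces already suffice, where $n$ is the rank. This strengthens Cao's theorems on cluster monomials and $\tau$-rigid modules. Finally, we show that the Newton polytopes of all labeling bricks are linearly independent under Minkowski sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

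A cluster algebra of rank $n$ is obtained by mutation from an initial cluster $(x_1,\dots,x_n)$ and a skew-symmetrizable matrix $B$ \cite{FZ02}. Its cluster monomials are described by $g$-vectors and $F$-polynomials \cite{FZ07}. Gross, Hacking, Keel and Kontsevich \cite{GHKK} placed them in a larger family, the \emph{theta functions}
\[
\vt_g=x^g\,F_g(\hy_1,\dots,\hy_n),\qquad g\in\Z^n,
\]
where $F_g$ is a power series with constant term $1$. Let $\Theta$ be the set of those $g$ for which $F_g$ is a polynomial. It contains the $g$-vectors of all cluster monomials. It is all of $\Z^n$ if, for instance, $B$ has a maximal green sequence \cite[Proposition 0.14]{GHKK}.

There is a parallel enlargement for a basic finite dimensional algebra $A$ with $n$ simple modules over an algebraically closed field $\mathbf k$. The $\tau$-rigid modules of \cite{AIR} correspond to those \emph{$\tau$-regular components} of the module varieties of $A$ which have a dense orbit. Arbitrary $\tau$-regular components are the objects from which generic bases of cluster algebras are built \cite{GLS,Pla}.

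\begin{definition}[Newton polytopes]
The \emph{Newton polytope} $\sP(F)$ of a non-zero polynomial $F$ is the convex hull of its exponents. For an $A$-module $M$, we let $\sP(M)$ be the convex hull of the dimension vectors of its quotients. For an irreducible component $Z$ of a module variety, $\sP(Z)$ denotes $\sP(M)$ for general $M\in Z$.
\end{definition}

Cao, Keller and Qin \cite{CKQ} showed that a cluster monomial in non-initial cluster variables is determined by its $F$-polynomial. Cao \cite{Cao25} showed that Newton polytopes determine indecomposable $\tau$-rigid modules and left finite bricks. He then proved \cite[Theorems 1.4--1.6]{Cao26a} that they determine cluster monomials in non-initial cluster variables, all $\tau$-rigid modules, and left finite multi-semibricks. These are the strongest results in this direction that we know of. Their proofs rest on the vanishing of the $F$-invariant, on Bongartz completion and on mutation, so they do not reach beyond the $g$-vector fan.

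Two related results concern the Newton polytope of the whole Laurent expansion: \cite{Cao26b} for global monomials and \cite{CMMM} for theta functions. That polytope includes the translation by $g$, which is exactly the information missing from $\sP(F_g)$.

At the other extreme, one may keep only the $f$-vector (the degrees of $F$ in the $n$ variables) or the dimension vector. The latter determines a $\tau$-regular component when $A$ is triangular \cite[Theorem 9.1]{BS}. In general neither is enough; see \cite{Yur24} for the case of surfaces.

\begin{question}
Does the Newton polytope still determine the object when cluster monomials are replaced by theta functions, and $\tau$-rigid modules by $\tau$-regular components? How much of the polytope is needed?
\end{question}

The answer to the first part is yes, and the following variant of the $f$-vector suffices. Write $[1,n]=\{1,\dots,n\}$.

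\begin{definition}[Triangular degree vector]\label{def:tri}
Let $\sP\subseteq\R_{\ge0}^n$ be a polytope containing $0$. For $k\in I\subseteq[1,n]$ put
\[
\sP|_I=\sP\cap\R^I,\qquad f^I_k(\sP)=\max\{v_k\mid v\in \sP|_I\}.
\]
Let $\sigma=(k_1,\dots,k_n)$ be an ordering of $[1,n]$, and put $I_i=\{k_1,\dots,k_i\}$. The \emph{triangular degree vector} of $\sP$ is
\[
f^\sigma(\sP)=\bigl(f^{I_1}_{k_1}(\sP),\dots,f^{I_n}_{k_n}(\sP)\bigr).
\]
We call $\sigma$ \emph{adapted} to $\sP$ if no zero entry of $f^\sigma(\sP)$ is followed by a non-zero entry.
\end{definition}

For a polynomial, the $i$-th entry is the degree in $y_{k_i}$ after $y_{k_{i+1}},\dots,y_{k_n}$ have been set to zero. Our main results are the following.

\begin{theorem}\label{thm:A}
Let $B$ be skew-symmetrizable and let $g\in\Theta$. Then $\sP(F_g)$ has an adapted ordering. For any such ordering $\sigma$ and any $h\in\Theta$, the following are equivalent.
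\begin{itemize}
\item[(a)] $f^\sigma(\sP(F_g))=f^\sigma(\sP(F_h))$.
\item[(b)] $\sP(F_g)=\sP(F_h)$.
\item[(c)] $F_g=F_h$.
\item[(d)] $\vt_g=x^a\vt_m$ and $\vt_h=x^b\vt_m$ for some $m\in\Theta$ and $a,b\in\N^n$.
\end{itemize}
If $\vt_g$ and $\vt_h$ are cluster monomials in non-initial cluster variables, then \textup{(a)} implies $\vt_g=\vt_h$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $Z$ be a $\tau$-regular component for $A$. Then $\sP(Z)$ has an adapted ordering. If $\sigma$ is such an ordering and $Z'$ is a $\tau$-regular component with $f^\sigma(\sP(Z'))=f^\sigma(\sP(Z))$, then $Z'=Z$.

In particular, $\tau$-regular components are determined by their Newton polytopes. Two $\tau$-rigid modules $U,V$ are isomorphic as soon as $f^\sigma(\sP(U))=f^\sigma(\sP(V))$ for one ordering $\sigma$ adapted to $\sP(U)$.
\end{theorem}

For bricks we remove the $\Hom$-orthogonality and the left finiteness required in \cite{Cao26a}. Call a brick \emph{isolated} if it is the only stable module for some stability parameter. Every brick labeling a mutation of $\tau$-tilting pairs is isolated. Hence so is every indecomposable summand of a left finite multi-semibrick (Lemma \ref{lem:label}).

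\begin{theorem}\label{thm:C}
Let $C_1,\dots,C_r$ be pairwise non-isomorphic isolated bricks. If $\sum a_i\sP(C_i)=\sum b_i\sP(C_i)$ with $a_i,b_i\in\R_{\ge0}$, then $a_i=b_i$ for all $i$. In particular, two direct sums of isolated bricks with the same Newton polytope are isomorphic.
\end{theorem}

Theorems \ref{thm:A} and \ref{thm:B} are proved by recovering the $g$-vector one coordinate at a time. The key points are as follows.
\begin{itemize}
\item[(i)] \emph{Restriction.} The face $\sP|_I$ depends only on the coordinates $g_i$ with $i\in I$.
\item[(ii)] \emph{Monotonicity.} The number $f_k^I$ is a strictly decreasing function of $g_k$ as long as it is positive.
\item[(iii)] \emph{Connectedness.} If $\sP\not\subseteq\R^I$, then a single index $k$ can be added to $I$ so that $f_k^{I\cup\{k\}}>0$.
\end{itemize}
For modules, (iii) comes from choosing a maximal submodule. For theta functions it is the main difficulty, and we deduce it from the position of the outgoing walls of the scattering diagram. It is close in spirit to the extension theorem and the theta reciprocity of Cheung, Magee, Mandel and Muller \cite{CMMM}. Those results have finiteness hypotheses that we cannot assume, and we do not use them.

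After Section \ref{sec:poly}, the cluster algebra part (Sections \ref{sec:scat} and \ref{sec:cluster}) and the module part (Sections \ref{sec:tau} and \ref{sec:modules}) are independent of each other.

\section{Preliminaries on polytopes and cluster algebras}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$. For $I\subseteq[1,n]$, the letter $J$ always denotes the complement of $I$, and $v_I$ denotes the projection of $v$ to $\R^I$. For $v\in\N^n$ put $|v|=\sum_iv_i$ and $|v|_J=\sum_{j\in J}v_j$.

\subsection{Polytopes and triangular degree vectors}\label{sec:poly}

Let $\sP$ be as in Definition \ref{def:tri}, and let $\supp\sP$ be the smallest $I$ with $\sP\subseteq\R^I$. Each $\sP|_I$ is a face of $\sP$. Hence $\sP(F)|_I=\sP(F|_I)$, where $F|_I$ is obtained from $F$ by setting $y_j=0$ for $j\in J$.

\begin{lemma}\label{lem:criterion}
Let $\Gamma\subseteq\Z^n$, and let $(\sP_g)_{g\in\Gamma}$ be polytopes in $\R^n_{\ge0}$ containing $0$. Assume that the following hold for all $g,h\in\Gamma$ and $I\subseteq[1,n]$.
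\begin{itemize}
\item[(R)] If $g_I=h_I$, then $\sP_g|_I=\sP_h|_I$.
\item[(M)] If $k\in I$, $g_{I\setminus\{k\}}=h_{I\setminus\{k\}}$, $g_k<h_k$ and $f_k^I(\sP_h)>0$, then $f_k^I(\sP_g)>f_k^I(\sP_h)$.
\item[(C)] If $\sP_g\not\subseteq\R^I$, then $f_k^{I\cup\{k\}}(\sP_g)>0$ for some $k\notin I$.
\end{itemize}
Then every $\sP_g$ has an adapted ordering. If $\sigma$ is adapted to $\sP_g$ and $f^\sigma(\sP_h)=f^\sigma(\sP_g)$, then $\sP_h=\sP_g$, and $g$ and $h$ agree on $\supp\sP_g$.
\end{lemma}

\begin{proof}
Start from $I=\emptyset$ and add indices one at a time by (C) until $\sP_g\subseteq\R^I$. Then list the remaining indices in any order. The resulting ordering is adapted.

Now suppose that $f^\sigma(\sP_h)=f^\sigma(\sP_g)$ and that exactly the first $r$ entries are non-zero. For $\sP\in\{\sP_g,\sP_h\}$ and $i>r$ we have $\sP|_{I_i}=\sP|_{I_{i-1}}$. Thus both polytopes have support $I_r$.

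Let $i\le r$ and assume that $g$ and $h$ agree on $I_{i-1}$. If $g_{k_i}\ne h_{k_i}$, then (M) shows that the two $i$-th entries cannot be equal and positive. So $g$ and $h$ agree on $I_i$. By induction they agree on $I_r$, and (R) gives $\sP_g=\sP_h$.
\end{proof}

\begin{example}
In type $A_2$, the $F$-polynomials of the non-initial cluster variables are $1+y_1$, $1+y_2$ and $F=1+y_1+y_1y_2$. The ordering $(1,2)$ is adapted to $\sP(F)$ and gives the vector $(1,1)$. The ordering $(2,1)$ gives $(0,1)$ for both $F$ and $1+y_1$. So adaptedness cannot be omitted from Theorem \ref{thm:A}.
\end{example}

\subsection{Scattering diagrams and theta functions}\label{sec:scat}

We recall the construction of \cite{GHKK} with principal coefficients, projected to the space $\R^n$ of $g$-vectors. Fix a diagonal matrix $D=\mathrm{diag}(d_1,\dots,d_n)$ of positive integers such that $DB$ is skew-symmetric. Put
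\[
(v,\theta)=v^TD\theta,\qquad v^\perp=\{\theta\in\R^n\mid (v,\theta)=0\},\qquad \hy^v=y^vx^{Bv}.
\]
Note that $(v,Bv)=0$. We work in $\Q[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]]$, where $y^vx^m$ has \emph{order} $|v|$ and \emph{$J$-degree} $|v|_J$. A point of $\R^n$ is \emph{generic} if it lies on no rational linear hyperplane. A point of $v^\perp$ is \emph{general} if it lies on no other such hyperplane.

A \emph{wall} with primitive normal $\nu\in\N^n$ is a pair $(\mathfrak d,f)$. Here $\mathfrak d\subseteq\nu^\perp$ is a closed convex rational polyhedral cone of dimension $n-1$, and $f\in1+\hy^\nu\Q[[\hy^\nu]]$. The wall is \emph{incoming} if $B\nu\in\mathfrak d$, and \emph{outgoing} otherwise. A \emph{scattering diagram} is a collection of walls, only finitely many of which are non-trivial up to any given order.

For a general point $p\in\nu^\perp$, let $f_p$ be the product of the functions of the walls containing $p$. Two diagrams are \emph{equivalent} if they have the same $f_p$. Crossing $\nu^\perp$ at $p$ from the side $(\nu,-)>0$ to the side $(\nu,-)<0$ acts by
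\begin{equation}\label{eq:cross}
y_i\mapsto y_i,\qquad x^m\mapsto x^mf_p^{(\nu,m)/d_\nu},
\end{equation}
where $d_\nu$ is the greatest common divisor of the entries of $D\nu$. A diagram is \emph{consistent} if the composite of these automorphisms along a path depends only on the generic endpoints $Q,Q'$ of the path. We then denote it by $\mathfrak p_{Q,Q'}$.

A \emph{broken line} for $g\in\Z^n\setminus\{0\}$ with generic endpoint $Q$ consists of a continuous path $\gamma:(-\infty,0]\to\R^n$ with $\gamma(0)=Q$, times $t_1<\dots<t_s<0$, and \emph{bends} $u_1,\dots,u_s\in\N^n\setminus\{0\}$, subject to two conditions. Put $t_0=-\infty$ and $t_{s+1}=0$.
\begin{itemize}
\item On $(t_i,t_{i+1})$ the velocity is $-m_i$, where $m_i=g+B(u_1+\dots+u_i)$ is the \emph{exponent}.
\item If $\nu_i$ is the primitive vector in the direction of $u_i$, then $p_i=\gamma(t_i)\in\nu_i^\perp$, and $\hy^{u_i}$ occurs in $f_{p_i}^{|(\nu_i,m_i)|/d_{\nu_i}}$.
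\end{itemize}
In particular $(\nu_i,m_{i-1})=(\nu_i,m_i)\neq0$. The broken line contributes $x^g\hy^{u_1+\dots+u_s}$, multiplied by the product of the coefficients in the second condition. The sum of all contributions is $\vt_{g,Q}$, and $\vt_{0,Q}=1$.

\begin{theorem}[{\cite[Theorems 1.12, 1.13, 3.5, 4.9 and Corollary 3.9]{GHKK}}]\label{thm:GHKK}
Up to equivalence, there is a unique consistent diagram $\mathfrak D(B)$ whose incoming walls are the $(e_i^\perp,1+\hy_i)$. It has the following properties.
\begin{itemize}
\item[(i)] Every $f_p$ has non-negative integer coefficients.
\item[(ii)] $\vt_{g,Q'}=\mathfrak p_{Q,Q'}(\vt_{g,Q})$ for all generic $Q,Q'$. In particular, $\vt_g=x^gF_g(\hy):=\vt_{g,Q}$ is independent of the generic point $Q\in\R_{>0}^n$.
\item[(iii)] If $g$ is the $g$-vector of a cluster monomial, then $F_g$ is its $F$-polynomial. In particular, $F_g=1$ for $g\in\N^n$.
\end{itemize}
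\end{theorem}

By (i), contributions of broken lines never cancel. The next three lemmas are known, and we include their short proofs. Call a wall an \emph{$I$-wall} if $\nu_J=0$. Let $\mathfrak p^I_{Q,Q'}$ and $\vt^I_{g,Q}$ be obtained from $\mathfrak p_{Q,Q'}$ and $\vt_{g,Q}$ by setting $y_j=0$ for $j\in J$. They are computed from the $I$-walls alone.

\begin{lemma}[{cf.\ \cite{Mul}}]\label{lem:restrict}
Let $B_I$ be the principal submatrix of $B$ on $I$. The $I$-walls form a diagram equivalent to the inverse image of $\mathfrak D(B_I)$ under $\R^n\to\R^I$. Moreover, $F_g|_I$ is the series $F_{g_I}$ attached to $B_I$.
\end{lemma}

\begin{proof}
Both diagrams are consistent and have the incoming walls $(e_i^\perp,1+\hy_i)$, $i\in I$. They are equivalent by \cite[Theorem 1.12]{GHKK}, applied with $J$ frozen. Projection to $\R^I$ then identifies the broken lines that bend only at $I$-walls with the broken lines for $g_I$.
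\end{proof}

A family $(H_Q)$ indexed by the generic points is \emph{$I$-compatible} if $H_{Q'}=\mathfrak p^I_{Q,Q'}(H_Q)$ for all $Q,Q'$.

\begin{lemma}[{cf.\ \cite[Proposition 6.4]{GHKK}}]\label{lem:expand}
Let $(H_Q)$ be an $I$-compatible family in $x^g\Q[[\hy]]$. Then
\[
H_Q=\sum_{v\in\N^n}c_v\,y^v\vt^I_{g+Bv,Q}
\]
with $c_v$ independent of $Q$. Moreover, $c_v$ is the coefficient of $x^g\hy^v$ in $H_Q$ for every generic $Q$ close enough to $g+Bv$. In particular, if all $H_Q$ have non-negative coefficients, then all $c_v\ge0$.
\end{lemma}

\begin{proof}
Expand order by order at one point, and transport the expansion to the other points. Now put $m=g+Bv$. If $Q$ is close to $m$, then the ray $Q+\R_{\ge0}m$ misses every $\nu^\perp$ with $|\nu|\le|v|$ and $(\nu,m)\ne0$. So a broken line of order at most $|v|$ that ends at $Q$ with exponent $m$ has no bend. Hence $x^g\hy^v$ occurs only in the summand indexed by $v$.
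\end{proof}

We write $F\preceq F'$ if $F'-F$ has non-negative coefficients.

\begin{lemma}\label{lem:subadd}
Let $g,h\in\Z^n$ and let $L$ be a positive integer.
\begin{itemize}
\item[(i)] $F_{g+h}\preceq F_gF_h$.
\item[(ii)] If $y^v$ occurs in $F_g$, then $y^{Lv}$ occurs in $F_{Lg}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:expand} with $I=[1,n]$ to $\vt_{g,Q}\vt_{h,Q}$; here $c_0=1$. For (ii), traverse a broken line $L$ times as fast and multiply all its bends by $L$. This is allowed: if $\hy^u$ occurs in $f_p^c$, then $\hy^{Lu}$ occurs in $f_p^{Lc}$, by positivity.
\end{proof}

\section{$\tau$-tilting theory}\label{sec:tau}

\subsection{General presentations and $\tau$-regular components}

Let $\varepsilon_1,\dots,\varepsilon_n$ be a complete set of primitive orthogonal idempotents of $A$. Let $P_i=A\varepsilon_i$, with simple top $S_i$. Put
\[
\varepsilon_J=\sum_{j\in J}\varepsilon_j,\qquad A_I=A/A\varepsilon_JA,\qquad M|_I=M/A\varepsilon_JM.
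\]
The quotients of $M$ supported on $I$ are the quotients of $M|_I$. Therefore
\begin{equation}\label{eq:face}
\sP(M)|_I=\sP(M|_I),\qquad f_k^I(\sP(M))=\dim\varepsilon_k(M|_I).
\end{equation}

With the sign convention of \cite{Cao26a}, the space of \emph{presentations of weight} $g\in\Z^n$ \cite{DF} is
\[
\PHom_A(g)=\Hom_A(P^1,P^0),\qquad P^1=\bigoplus_iP_i^{\max(g_i,0)},\quad P^0=\bigoplus_iP_i^{\max(-g_i,0)}.
\]
For each $v$, the set of $p$ such that $\Coker p$ has a quotient of dimension vector $v$ is closed, because the Grassmannian of quotients of $P^0$ is projective. So $\sP(\Coker p)$ takes a constant value $\sP^A_g$ on a dense open set, and
\begin{equation}\label{eq:min}
\sP_g^A\subseteq\sP(\Coker p)\qquad\text{for every }p\in\PHom_A(g).
\end{equation}
This is the generic Newton polytope studied by Fei \cite{Fei}. The same closedness argument shows that $\sP(Z)$ is well defined.

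An irreducible component $Z$ of a module variety of $A$ is \emph{$\tau$-regular} if, for general $M\in Z$, the orbit of $M$ has codimension $\dim\Hom_A(M,\tau M)$ in $Z$. Such components are also called strongly reduced or generically $\tau$-reduced. A $\tau$-rigid module has an open orbit, whose closure is a $\tau$-regular component.

\begin{theorem}[{\cite[Theorem 1.2]{Pla}}]\label{thm:Pla}
For each $g\in\Z^n$ there is a $\tau$-regular component $Z_g$ with the following property. For every sufficiently small dense open set $\mathcal U\subseteq\PHom_A(g)$, the modules isomorphic to $\Coker p$ for some $p\in\mathcal U$ form a dense subset of $Z_g$. Every $\tau$-regular component is of the form $Z_g$.
\end{theorem}

In particular, $\sP(Z_g)=\sP_g^A$.

\subsection{Stability and isolated bricks}

For $\theta\in\R^n$ write $\theta(M)=\sum_i\theta_i\dim\varepsilon_iM$. The module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(L)\ge0$ for all submodules $L$. These modules form an abelian length category, whose simple objects are the \emph{$\theta$-stable} modules. A brick is \emph{isolated} if, for some $\theta$, it is the only $\theta$-stable module up to isomorphism.

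Every mutation of $\tau$-tilting pairs is labeled by a brick. Every left finite semibrick is the set of labels of the left mutations of some $\tau$-tilting pair \cite{Asa}.

\begin{lemma}\label{lem:label}
The labeling brick of a mutation of $\tau$-tilting pairs is isolated.
\end{lemma}

\begin{proof}
Let $(U,P)$ be the almost $\tau$-tilting pair shared by the two sides of the mutation, and let $\theta$ be its $g$-vector. By \cite{BST,Yur18}, the $\theta$-semistable modules form the category $U^\perp\cap{}^\perp(\tau U)\cap P^\perp$. This category is equivalent to the module category of a local algebra \cite{Jas}, so its only brick is its unique simple object. The labeling brick belongs to this category \cite{Asa}.
\end{proof}

\section{Triangular degrees and Newton polytopes in cluster algebras}\label{sec:cluster}

For $J\ne\emptyset$ and $\ell\ge0$ put $e_J=\sum_{j\in J}e_j$ and
\[
K_{J,\ell}=\{\theta\in\R^n\mid(\nu,\theta)>0\text{ for all }\nu\in\N^n\text{ with }\nu_J\neq0,\ |\nu|\le\ell\}.
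\]
This is an open convex cone containing $\R^n_{>0}$ and $e_J$. Up to order $\ell$, the only walls that meet $\pm K_{J,\ell}$ are $I$-walls.

\subsection{Monotonicity of degrees}

\begin{proposition}\label{prop:mono}
Let $g\in\Theta$ and $h=g+re_k$, where $r$ is a positive integer. If $\deg_{y_k}F_h>0$, then $\deg_{y_k}F_g>\deg_{y_k}F_h$.
\end{proposition}

\begin{proof}
Let $\ell$ be the total degree of $F_g$. Since $F_{Le_k}=1$, Lemma \ref{lem:subadd}(i) gives $F_{g+Le_k}\preceq F_g$ for all $L\geq0$. So every broken line for $g+Le_k$ ending in $\R^n_{>0}$ has order at most $\ell$.

Choose $L>r$ so large that $g+Le_k+Bv\in K_{\{k\},\ell}$ whenever $|v|\le\ell$. Then the endpoint and all the exponents of such a broken line lie in $K_{\{k\},\ell}$. Tracing the line backwards from its endpoint, we see that it stays in this cone. Hence none of its bends involves $y_k$, and $\deg_{y_k}F_{g+Le_k}=0$.

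Now $Lh=(L-r)g+r(g+Le_k)$. By the two parts of Lemma \ref{lem:subadd},
\[
L\deg_{y_k}F_h\le\deg_{y_k}F_{Lh}\le(L-r)\deg_{y_k}F_g.
\]
The claim follows.
\end{proof}

\subsection{Connectedness of supports}

In this subsection we fix $J\ne\emptyset$ and put $e=e_J$. The series $F_g$ need not be a polynomial here.

The first lemma runs a broken line backwards. A closely related construction appears in the work of Cheung, Magee and N\'ajera Ch\'avez on broken line convexity \cite{CMN}. The symmetry behind it is that of theta reciprocity \cite{CMMM}.

\begin{lemma}\label{lem:reverse}
Suppose that $y^v$ occurs in $F_g$ and $v_J\neq0$. Then there are $a,w\in\N^n$ with $w_J\ne0$ and a neighborhood $O$ of $g$ such that $x^a\hy^w$ occurs in $\vt_{a,Q}$ for every generic $Q\in O$.
\end{lemma}

\begin{proof}
Take a broken line $\gamma$ for $g$ ending in $\R_{>0}^n$ with $u_1+\dots+u_s=v$, and keep the notation of Section \ref{sec:scat}. Each $p_i$ lies in an open cone $W_i$ of $\nu_i^\perp$ such that $f_p$ agrees with $f_{p_i}$ up to order $|v|$ for all general $p\in W_i$.

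Move the endpoint to a nearby rational point $q\in\R^n_{>0}$ and trace the path backwards with the same exponents. Since $(\nu_i,m_i)\ne0$, we obtain a path, still called $\gamma$, whose $i$-th bending point lies in $W_i$. Its bending times $t_i$ are now rational.

On $(t_i,t_{i+1})$ write $\gamma(t)=a_i-tm_i$. Then $a_s=q$. Continuity at $t_i$ and the condition $\gamma(t_i)\in\nu_i^\perp$ give
\begin{equation}\label{eq:rev}
a_{i-1}=a_i+B(|t_i|u_i),\qquad |(\nu_i,a_i)|=|t_i|\,|(\nu_i,m_i)|.
\end{equation}
Define $\eta(z)=|z|\,\gamma(1/z)$ for $z<0$, and $\eta(0)=g$. When $1/z\in(t_i,t_{i+1})$ we have $\eta(z)=m_i-za_i$. So $\eta$ is a continuous path ending at $m_0=g$, with successive velocities $-a_s,\dots,-a_0$. It passes from velocity $-a_i$ to velocity $-a_{i-1}$ at the point $\gamma(t_i)/|t_i|\in W_i$.

Choose a positive integer $N$ such that $a:=Nq$ and all $N_i:=N|t_i|$ are integral, and traverse $\eta$ at $N$ times the speed. By \eqref{eq:rev}, the exponent then changes from $Na_i$ to $Na_i+B(N_iu_i)$. For general $p\in W_i$, the monomial $\hy^{u_i}$ occurs in $f_p^{|(\nu_i,m_i)|/d_{\nu_i}}$. By positivity and \eqref{eq:rev}, the monomial $\hy^{N_iu_i}$ occurs in its $N_i$-th power, which is $f_p^{|(\nu_i,Na_i)|/d_{\nu_i}}$.

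The path is transverse to $\nu_i^\perp$ at each bending point. So if we move its endpoint to any generic $Q$ near $g$, the bending points stay in the $W_i$ and we get a broken line for $a$. The sum of its bends is $w=\sum N_iu_i$, and $w_J\ne0$.
\end{proof}

We call the lines $Q+\R e$ \emph{vertical}. If $Q$ is generic, such a line meets no $I$-wall. It meets each $\nu^\perp$ with $\nu_J\ne0$ in exactly one point, and that point is general. The next lemma says that the highest wall on a vertical line has a normal of $J$-degree one.

\begin{lemma}\label{lem:top}
Let $Q$ be generic, and let $p\in Q+\R e$ be a point such that $f_p-1$ has a term of order at most $\ell$. Then there are $t\ge0$ and $u\in\N^n$ with $|u|\le\ell$ and $|u|_J=1$ such that $p+te\in u^\perp$ and $\hy^u$ occurs in $f_{p+te}$.
\end{lemma}

\begin{proof}
\emph{Step 1: an $I$-compatible family.}
For a series $H=\sum_{v\ne0}h_v\hy^v$, let $X_H$ be the derivation that kills the $y_i$ and satisfies $X_H(x^m)=\sum_vh_v(v,m)\hy^vx^m$. The map $H\mapsto X_H$ is injective, and
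\[
[X_{\hy^v},X_{\hy^w}]=(v,Bw)X_{\hy^{v+w}},\qquad\text{that is,}\qquad[X_H,X_{H'}]=X_{X_H(H')}.
\]
If $\log f_p=\sum_rl_r\hy^{r\nu}$, then the automorphism \eqref{eq:cross} is $\exp X_{h_p}$, where $h_p=\sum_r\frac{l_r}{rd_\nu}\hy^{r\nu}$. It follows that $\mathfrak pX_H\mathfrak p^{-1}=X_{\mathfrak p(H)}$ for every composite $\mathfrak p$ of wall-crossings.

For generic $Q$, write the composite of the wall-crossings along the whole line $Q+\R e$, traversed downwards, as $\exp X_{H_Q}$. Put
\[
G_Q=\sum_{p\in Q+\R e}h_p.
\]
The coefficient of $\hy^v$ in $G_Q$ comes from the single point where the line meets $v^\perp$. All terms of $G_Q$ and $H_Q$ have positive $J$-degree. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{eq:BCH}
\text{every exponent of $H_Q-G_Q$ is a sum of at least two exponents of $G_Q$.}
\end{equation}
Here an exponent of a series in $\hy$ means a vector $v$ such that $\hy^v$ occurs in it.

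Fix an order $\ell'$ and two generic points $Q,Q'$. For large $T$, join $Q+Te$ to $Q'+Te$ inside $K_{J,\ell'}$, and join $Q-Te$ to $Q'-Te$ inside $-K_{J,\ell'}$. Up to order $\ell'$ these paths meet only $I$-walls, which are invariant under translation by $e$ (Lemma \ref{lem:restrict}). So both paths give $\mathfrak p^I_{Q,Q'}$. Consistency now yields
\[
\exp X_{H_{Q'}}=\mathfrak p^I_{Q,Q'}\circ\exp X_{H_Q}\circ(\mathfrak p^I_{Q,Q'})^{-1}.
\]
Hence $(H_Q)$ is $I$-compatible. By Lemma \ref{lem:expand} with $g=0$,
\begin{equation}\label{eq:H}
H_Q=\sum_{v_J\ne0}c_v\Psi_{v,Q},\qquad \Psi_{v,Q}:=y^v\vt^I_{Bv,Q}.
\end{equation}
The series $\Psi_{v,Q}$ has non-negative coefficients and lowest term $\hy^v$. All its terms have $J$-degree $|v|_J$.

\emph{Step 2: the outgoing condition.}
Let $v_J\neq0$ and let $Q$ be close to $Bv$. Since $Bv\in v^\perp$, the vertical line through $Q$ meets $v^\perp$ close to $Bv$. Outgoing walls with normal proportional to $v$ are closed and do not contain $Bv$, and only finitely many of them matter up to order $|v|$. So only an incoming wall can contribute to the coefficient of $\hy^v$ in $G_Q$. Therefore
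\begin{equation}\label{eq:out}
\text{for $Q$ close to $Bv$, the coefficient of $\hy^v$ in $G_Q$ is }
\begin{cases}0&\text{if }v\notin\bigcup_{k\in J}\N e_k,\\ 1/d_k&\text{if }v=e_k.\end{cases}
\end{equation}
By \eqref{eq:BCH}, the series $H_Q$ and $G_Q$ agree in $J$-degree one. So Lemma \ref{lem:expand} and \eqref{eq:out} determine the $c_v$ with $|v|_J=1$, and we obtain, for every generic $Q$,
\begin{equation}\label{eq:one}
\text{the part of $G_Q$ of $J$-degree one is }\sum_{k\in J}d_k^{-1}\Psi_{e_k,Q}.
\end{equation}

\emph{Step 3: generation in $J$-degree one.}
Let $\Sigma_Q$ be the additive semigroup generated by the exponents of the $\Psi_{e_k,Q}$, $k\in J$. We claim that, for every generic $Q$, all exponents of $G_Q$ lie in $\Sigma_Q$.

Assume this for exponents of order less than $\ell'$ and for all $Q$. By \eqref{eq:BCH}, the exponents of $H_Q-G_Q$ of order at most $\ell'$ then lie in $\Sigma_Q$. So it suffices to prove that the exponents of $H_Q$ of order at most $\ell'$ lie in $\Sigma_Q$. By \eqref{eq:H}, it is enough to show that all exponents of $\Psi_{v,Q}$ lie in $\Sigma_Q$ whenever $c_v\ne0$ and $|v|\le\ell'$.

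Fix such a $v$ and a generic $Q_0$ close to $Bv$. Then $\hy^v$ occurs in $H_{Q_0}$. If $v$ is a multiple of some $e_k$, then clearly $v\in\Sigma_{Q_0}$. Otherwise $\hy^v$ occurs in $H_{Q_0}-G_{Q_0}$ by \eqref{eq:out}, and again $v\in\Sigma_{Q_0}$. Thus there are $j_1,\dots,j_r\in J$ such that $\hy^v$ occurs in $\Pi_{Q_0}$, where
\[
\Pi_Q=\Psi_{e_{j_1},Q}\cdots\Psi_{e_{j_r},Q}.
\]
The family $(\Pi_Q)$ is $I$-compatible and has non-negative coefficients. By Lemma \ref{lem:expand}, it is a non-negative combination of the $\Psi_{v',Q}$ in which $\Psi_{v,Q}$ has a positive coefficient. So for \emph{every} generic $Q$, each exponent of $\Psi_{v,Q}$ is an exponent of $\Pi_Q$, and hence lies in $\Sigma_Q$. This proves the claim.

\emph{Step 4.}
Let $Q$ and $p$ be as in the statement. Then $h_p$ has an exponent $v$ with $|v|\le\ell$, and $(v,p)=0$. By Step 3, $v$ is a sum of generators of $\Sigma_Q$. One of these generators, say $u$, satisfies $(u,p)\le0$. We have $|u|\le\ell$ and $|u|_J=1$. Since $(u,e)>0$, there is $t\ge0$ with $p+te\in u^\perp$. By \eqref{eq:one}, $\hy^u$ occurs in $h_{p+te}$. As $u$ is primitive, it also occurs in $f_{p+te}$.
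\end{proof}

\begin{proposition}\label{prop:conn}
Let $g\in\Z^n$. If $F_g$ has a term of positive $J$-degree, then it has a term of $J$-degree exactly one.
\end{proposition}

\begin{proof}
Take $a$, $w$ and $O$ as in Lemma \ref{lem:reverse}. Put $\ell=|w|$ and $K=K_{J,\ell}$, and choose a generic point $Q\in O\cap(g+K)$.

For large $T$ we have $Q+Te\in K$. Up to order $\ell$, the series $\vt_{a,Q+Te}$ is obtained from $\vt_a=x^a$ by crossing $I$-walls only, so it has $J$-degree zero. But $x^a\hy^w$ occurs in $\vt_{a,Q}$. Hence the ray $Q+\R_{>0}e$ contains a point $p$ such that $f_p-1$ has a term of order at most $\ell$.

By Lemma \ref{lem:top}, the same ray contains a point $p'\in u^\perp$ such that $\hy^u$ occurs in $f_{p'}$, where $|u|\le\ell$ and $|u|_J=1$. Since $p'-g\in K$, we have
\[
(u,g)=-(u,p'-g)<0.
\]

Choose a positive integer $N$ so large that $p'-g-\frac1NBu\in K$. Consider the path that arrives at $p'$ from infinity with velocity $-Ng$, and then moves for time $1/N$ with velocity $-(Ng+Bu)$. It ends at $p'-g-\frac1NBu$. The bend $u$ at $p'$ is allowed, because $(u,Ng)\ne0$. After a small perturbation, this path is a broken line for $Ng$ with a generic endpoint $Q'\in K$.

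Thus $\vt_{Ng,Q'}$ has a term of $J$-degree one and order at most $\ell$. Up to order $\ell$, the series $\vt_{Ng}$ is obtained from $\vt_{Ng,Q'}$ by crossing $I$-walls. These crossings are invertible and preserve the $J$-degree. So $F_{Ng}$ has a term of $J$-degree one. By Lemma \ref{lem:subadd}(i) we have $F_{Ng}\preceq F_g^N$, and therefore $F_g$ has such a term as well.
\end{proof}

\subsection{Newton polytopes of theta functions}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We apply Lemma \ref{lem:criterion} to the polytopes $\sP(F_g)$, $g\in\Theta$. Condition (R) follows from Lemma \ref{lem:restrict}. Condition (M) follows from the same lemma and Proposition \ref{prop:mono}, applied to $B_I$. Condition (C) follows from Proposition \ref{prop:conn}. In particular, adapted orderings exist.

The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are clear. Assume (a), and put $I=\supp\sP(F_g)$. By Lemma \ref{lem:criterion}, we have $g_I=h_I$, and both $F_g$ and $F_h$ involve only the $y_i$ with $i\in I$.

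Let $m$ be the coordinatewise minimum of $g$ and $h$. For each $k\notin I$, the vector $m$ agrees with $g$ or with $h$ on $I\cup\{k\}$. By Lemma \ref{lem:restrict}, the series $F_m|_{I\cup\{k\}}$ does not involve $y_k$. So $F_m$ has no term of $J$-degree one, and Proposition \ref{prop:conn} gives $F_m=F_m|_I$. Since $m_I=g_I=h_I$, Lemma \ref{lem:restrict} yields $F_m=F_g=F_h$. This proves (d), with $a=g-m$ and $b=h-m$.

The last assertion follows from (c), because cluster monomials in non-initial cluster variables are determined by their $F$-polynomials \cite{CKQ}.
\end{proof}

\section{Triangular degrees and Newton polytopes in $\tau$-tilting theory}\label{sec:modules}

\subsection{Newton polytopes of $\tau$-regular components}

\begin{proposition}\label{prop:modules}
The polytopes $\sP_g^A$, $g\in\Z^n$, satisfy \textup{(R)}, \textup{(M)} and \textup{(C)}.
\end{proposition}

\begin{proof}
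(R) The functor $M\mapsto M|_I$ induces a surjective linear map
\[
\pi_g:\PHom_A(g)\longrightarrow\PHom_{A_I}(g_I),\qquad\text{with}\quad\Coker\pi_g(p)\cong(\Coker p)|_I.
\]
Inverse images of dense open sets under $\pi_g$ are dense and open. So \eqref{eq:face} gives $\sP^A_g|_I=\sP^{A_I}_{g_I}$.

(M) By the previous step we may assume $I=[1,n]$. Write $\varphi(g)=f_k^I(\sP^A_g)$. It suffices to prove
\begin{equation}\label{eq:step}
\varphi(g+e_k)\le\max\{\varphi(g)-1,\,0\}.
\end{equation}
Let $p:P^1\to P^0$ be general of weight $g$ and let $M=\Coker p$, so that $\varphi(g)=\dim\varepsilon_kM$. We construct a presentation of weight $g+e_k$ with cokernel $M/A\xi$, where $\xi\in\varepsilon_kM$ is non-zero unless $\varepsilon_kM=0$.

If $g_k\ge0$, choose any such $\xi$. Add a summand $P_k$ to $P^1$ and send its generator to a lift of $\xi$ in $\varepsilon_kP^0$.

If $g_k<0$, compose $p$ with the projection that deletes one summand $P_k$ of $P^0$. Let $\xi$ be the image in $M$ of the generator of that summand. Since $P^1$ and $P^0$ have no common summand, the image of $p$ lies in the radical of $P^0$. Hence $\xi\ne0$.

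In both cases \eqref{eq:min} gives $\varphi(g+e_k)\le\dim\varepsilon_k(M/A\xi)$, and \eqref{eq:step} follows.

(C) Let $M$ be a module with $\sP(M)\not\subseteq\R^I$. Then $L=A\varepsilon_JM$ is non-zero. Let $L'$ be a maximal submodule of $L$. As $L$ is generated by $\varepsilon_JL$, we have $L/L'\cong S_k$ for some $k\in J$. The quotient $M/L'$ is supported on $I\cup\{k\}$ and has $S_k$ as a composition factor. Hence $f_k^{I\cup\{k\}}(\sP(M))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Write $Z=Z_g$ and $Z'=Z_h$. By Proposition \ref{prop:modules} and Lemma \ref{lem:criterion}, adapted orderings exist. Moreover, $\sP_g^A=\sP_h^A$ and $g_I=h_I$, where $I=\supp\sP^A_g$.

Choose dense open sets $\mathcal U\subseteq\PHom_A(g)$ and $\mathcal U'\subseteq\PHom_A(h)$ as in Theorem \ref{thm:Pla}, so small that all their cokernels are supported on $I$. These cokernels are unchanged by $\pi_g$ and $\pi_h$. The sets $\pi_g(\mathcal U)$ and $\pi_h(\mathcal U')$ are dense and open in the same vector space $\PHom_{A_I}(g_I)$. After shrinking $\mathcal U$ and $\mathcal U'$, we may assume that these two images are equal. Then $\mathcal U$ and $\mathcal U'$ have the same cokernels up to isomorphism, so $Z=Z'$.

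For $\tau$-rigid modules $U$ and $V$, apply this to the closures of their orbits. Two dense orbits in one component coincide, so $U\cong V$.
\end{proof}

\begin{remark}
Suppose that $A$ is triangular, with $\varepsilon_iA\varepsilon_j=0$ for $i<j$. List the support of $Z$ in increasing order, followed by the other vertices. This ordering is adapted, and $f^\sigma(\sP(Z))$ is the dimension vector. So Theorem \ref{thm:B} also extends to arbitrary algebras the uniqueness statement of Bobi\'nski and Schr\"oer \cite[Theorem 9.1]{BS}, who likewise proceed one vertex at a time.
\end{remark}

\begin{example}
(i) The ordering must be allowed to depend on $Z$. Let $A$ be given by the quiver $1\rightleftarrows2$ with all paths of length two equal to zero. The modules $P_1,P_2,S_1,S_2$ are $\tau$-rigid. The ordering $(1,2)$ does not separate $P_2$ from $S_2$, and the ordering $(2,1)$ does not separate $P_1$ from $S_1$. The dimension vector does not separate $P_1$ from $P_2$.

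(ii) The components must be $\tau$-regular. Over $A=\mathbf k[s,t]/(s,t)^2$, the module $A$ and its $\mathbf k$-dual are rigid and not isomorphic. Their orbit closures are distinct components, and both have Newton polytope $[0,3]$.
\end{example}

\subsection{Newton polytopes of isolated bricks}

We use two standard facts from \cite[Section 3]{BKT}. The first is that $\sP(M\oplus N)=\sP(M)+\sP(N)$. The second is the description of faces by semistable subquotients, which is recalled in the proof. Theorem \ref{thm:C} is an analogue, for arbitrary algebras, of the linear independence of shard polytopes due to Padrol, Pilaud and Ritter \cite{PPR}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $C$ be the only $\theta$-stable module. For a polytope $\sP$, consider the face on which $v\mapsto\sum_i\theta_iv_i$ is maximal. Let $\omega_C(\sP)$ be the difference between the largest and the smallest value of $\sum_iv_i$ on this face. The function $\omega_C$ is additive under Minkowski sum and homogeneous under dilation.

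Let $M$ be a module. The quotients $M/L$ that maximize $\theta$ correspond to the submodules $L$ that minimize $\theta$. Since $\theta(L+L')+\theta(L\cap L')=\theta(L)+\theta(L')$, there are a smallest such submodule $L_0$ and a largest one $L_1$. Then $L_1/L_0$ is $\theta$-semistable, and
\[
\omega_C(\sP(M))=\dim(L_1/L_0).
\]
If this number is non-zero, then $C$ is a subquotient of $M$. Hence $\omega_C(\sP(M))=0$ whenever $\dim M\le\dim C$ and $M\not\cong C$. On the other hand, $\omega_C(\sP(C))=\dim C>0$.

Suppose that $a_i\ne b_i$ for some $i$. Among these indices choose $k$ with $\dim C_k$ maximal. Applying $\omega_{C_k}$ to the given equality yields
\[
0=\sum_i(a_i-b_i)\,\omega_{C_k}(\sP(C_i))=(a_k-b_k)\dim C_k,
\]
a contradiction. The statement on direct sums follows from $\sP(M\oplus N)=\sP(M)+\sP(N)$.
\end{proof}

\begin{example}
Theorem \ref{thm:C} has no analogue for arbitrary direct sums of indecomposable $\tau$-rigid modules. Take the quiver $1\rightleftarrows2$ with all paths of length three equal to zero. The modules $P_1,P_2,S_1,S_2$ are $\tau$-rigid, and $\sP(P_i)=\sP(S_i)+[0,e_1+e_2]$. Hence $P_1\oplus S_2$ and $P_2\oplus S_1$ have the same Newton polytope.
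\end{example}

\end{document}
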